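\documentclass[11pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,enumitem}
\numberwithin{equation}{section}

\newcommand{\g}{\gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Hc}{\overline{\mathbb{H}^-}}
\newcommand{\DD}{D^{\omega,\infty,\mathrm{exc}}}
\DeclareMathOperator{\SL}{SL}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarks}{Remarks}

\title{Iterated period integrals are higher depth cocycles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bringmann and Diamantis showed that iterated period integrals of cusp forms
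are cocycles of higher depth with values in smooth excised semi-analytic
vectors. We give a short, self-contained proof, valid for all depths and all
real weights. The cocycle relation comes from cutting one integral at one
point. The analytic continuation and the smoothness at the cusps come from
one inequality.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Iterated integrals of cusp forms underlie Manin's noncommutative modular
symbols \cite{MI}, and in half-integral weight they measure how far certain
false theta functions are from being modular \cite{BKM}. Bringmann and
Diamantis \cite{BD} placed both cases in one cohomology theory, in which the
cocycle relation may fail by products of terms of lower \emph{depth}. The
purpose of this paper is to simplify the proof of their main theorem.

Let $\G$ have finite index in $\SL_2(\Z)$, for example $\G=\G_0(N)$, and let
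$f_1,\dots,f_n$ be cusp forms for $\G$ of real weights $k_1,\dots,k_n$ with
multiplier systems $\chi_1,\dots,\chi_n$. For $\g\in\G$ and $\tau$ in the
lower half-plane $\HH^-$, their \emph{period integral of depth $n$} is
\[
 r_{f_1,\dots,f_n}(\g)(\tau):=
 \int_{\g^{-1}i\infty}^{i\infty}\int_{w_1}^{i\infty}\cdots
 \int_{w_{n-1}}^{i\infty}\prod_{\nu=1}^n f_\nu(w_\nu)(w_\nu-\tau)^{k_\nu-2}
 \,dw_n\cdots dw_1 .
\]
It vanishes if $\g$ fixes $i\infty$. In depth $2$ the result reads as
follows. The precise statement for all depths, which contains
\cite[Theorems 1.1 and 6.6]{BD}, is Theorem \ref{main}.

\begin{theorem}\label{intro}
If $a:=\g^{-1}i\infty\in\Q$, then $r_{f_1,f_2}(\g)$ continues holomorphically
to the plane cut along $a+i[0,\infty)$. For all $\g_1,\g_2\in\G$ we
have\footnote{The weight $2-k_1$ on the right is misprinted as $k_1$ in
\cite[Theorem 1.1]{BD}.}
\[
 r_{f_1,f_2}(\g_1\g_2)-r_{f_1,f_2}(\g_1)|_{4-k_1-k_2,\chi_1\chi_2}\g_2
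 -r_{f_1,f_2}(\g_2)=r_{f_1}(\g_1)|_{2-k_1,\chi_1}\g_2\cdot r_{f_2}(\g_2).
\]
\end{theorem}

In \cite{BD}, the half-integral weight relation in depth $2$ is derived from
\cite[Theorem 5.1]{BKM}. Higher depths are reached by splitting each of the
nested integrals in turn, and the analytic assertions are referred to the
depth $1$ argument of \cite[Lemma 2.5]{BCD}. A shorter known route to the
relation is Chen's formula for the composition of paths \cite{Ch}, in the form
given to it by Manin \cite{MI}. Bruggeman and Choie
\cite[Lemma 3.2 and Proposition 6.3]{BC} carried this out in real weight, using
a series in noncommuting variables and differential equations for that series
and its inverse. Theirs is the work closest to ours. Its coefficients are
functions of polynomial growth on $\HH^-$, so it does not give the
continuation or the smoothness.

Our proof has two steps, and it relies on none of these results.
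\begin{enumerate}[leftmargin=*]
\item We leave the lower limit of integration free and cut only the outermost
integral, as in Eichler's classical argument for depth $1$. A three-line
induction then gives the transformation law (Theorem \ref{law}). The law is a
case of the Chen--Manin formula and we do not claim it as new. However, we
need no generating series, no inverse and no separate treatment of depth $2$.
\item We use a coordinate $v$ on the closed lower half-plane in which the
normalised kernel is the affine function $1+(t-1)v$. As in \cite{BCD},
regularity comes from the decay of the cusp forms. In this coordinate a single
inequality, \eqref{est}, gives both the continuation and the smoothness, at
both ends of the path and in every depth.
\end{enumerate}

The paper is organised as follows. Section \ref{prelim} collects the
definitions needed for the precise statement. The two steps above are carried
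out in Sections \ref{trans} and \ref{cont}, and they are combined in
Section \ref{coh}.

\section{Preliminaries}\label{prelim}

\subsection{Cusp forms and the action of the group}
Write $\HH$ for the upper half-plane, $\HH^*:=\HH\cup\Q\cup\{i\infty\}$ and
$\Hc:=\HH^-\cup\PP^1(\R)$. For
$\g=\left(\begin{smallmatrix}*&*\\c&d\end{smallmatrix}\right)$ put
$j(\g,\tau):=c\tau+d$. Powers are principal, except that, as in
\cite[Subsection 1.1]{BCD}, we take $\arg j(\g,\tau)\in[-\pi,\pi)$ for
$\tau\in\HH^-$. For $w\in\HH$, $\tau\in\HH^-$ and $s\in\R$ we then have
\begin{equation}\label{branch}
 (\g w-\g\tau)^s=(w-\tau)^s\,j(\g,w)^{-s}\,j(\g,\tau)^{-s},
\end{equation}
since the quotient of the two sides is continuous, lies in $e^{2\pi is\Z}$,
and equals $1$ at $\tau=\overline w$.

A \emph{half-strip} is a set $S=\{x+iy:|x|\le A,\ y>\varepsilon\}$ with
$A,\varepsilon>0$. For $M\in\SL_2(\Z)$ we call $MS$ a \emph{sector} at the cusp
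$Mi\infty$. The group $\G$ permutes the sectors, and any two sectors at the
same cusp lie in a third. A cusp form $f$ of weight $k$ and multiplier system
$\chi$ satisfies $f(\g w)=\chi(\g)j(\g,w)^kf(w)$ for $\g\in\G$, and for every
sector $MS$ there is $\delta>0$ with
\begin{equation}\label{decay}
 f(M(x+iy))=O\left(e^{-\delta y}\right)\qquad(x+iy\in S).
\end{equation}
By \eqref{branch}, the form $\omega_f(w,\tau):=f(w)(w-\tau)^{k-2}dw$ satisfies
\begin{equation}\label{inv}
 \chi(\g)^{-1}j(\g,\tau)^{k-2}\,\omega_f(\g w,\g\tau)=\omega_f(w,\tau).
\end{equation}

For functions on $\HH^-$ we use the usual right action
$F|_{p,\chi}\g(\tau):=\chi(\g)^{-1}j(\g,\tau)^{-p}F(\g\tau)$. On a function
attached to $f_l,\dots,f_m$, the symbol $|$ stands for this action with
$p=\sum_{\nu=l}^m(2-k_\nu)$ and $\chi=\chi_l\cdots\chi_m$.

\subsection{The coefficient modules}
We recall the spaces of \cite{BCD} used in \cite[Subsection 2.3]{BD}. An open
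set in $\PP^1(\C)$ is an \emph{excised neighbourhood} if it contains a set
obtained from a neighbourhood of $\Hc$ by removing finitely many sectors
together with their cusps. The space $D_p:=\DD_p$ consists of the functions
$F$ on $\HH^-$ for which $(i-\tau)^pF(\tau)$ extends holomorphically to an
excised neighbourhood and smoothly to $\Hc$.

This space is stable under $\G$. Indeed, by \eqref{branch} the action
transforms $(i-\tau)^pF(\tau)$ by composing it with $\g$ and multiplying it by
a constant times $\big(\frac{i-\tau}{\g^{-1}i-\tau}\big)^p$, which is
holomorphic near $\Hc$.

Put $M_\nu:=D_{2-k_\nu}$. In \cite[Subsection 5.2]{BD}, the tensor product
$M_l\otimes\dots\otimes M_m$ is identified with its image under
multiplication of functions. We do the same, and call this image $M_{l,m}$.
Since $D_0$ is a ring with $1$ and $D_p=(i-\tau)^{-p}D_0$, we have
\begin{equation}\label{prod}
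 M_{l,m}=D_{(2-k_l)+\dots+(2-k_m)}.
\end{equation}

\subsection{Cocycles of higher depth}
We need \cite[Definition 6.2]{BD} only for $1$-cocycles, where it takes the
following inductive form (see \cite[Subsection 6.2.2]{BD}). Let
$\mathcal Z_n$ be the space of maps $\sigma\colon\G\to M_{1,n}$ for which
\[
 \partial\sigma(\g_1,\g_2):=\sigma(\g_1\g_2)-\sigma(\g_1)|\g_2-\sigma(\g_2)
\]
is a finite sum of functions of the shape
\begin{equation}\label{shape}
 \varrho(\g_1)|\g_2\cdot\phi(\g_2),\qquad\text{with }1\le m<n,\quad
 \varrho\in\mathcal Z_m,\quad\phi\colon\G\to M_{m+1,n}.
\end{equation}
Thus $\mathcal Z_1$ is the space of ordinary cocycles. The group
$Z^1_{(n)}(\G;\otimes_{\nu=1}^nM_\nu)$ of \emph{$1$-cocycles of depth $n$} is
the quotient of $\mathcal Z_n$ by the span of the maps
$\g\mapsto\varrho(\g)h$, with $\varrho$ as in \eqref{shape} and
$h\in M_{m+1,n}$. These maps lie in $\mathcal Z_n$ because
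$\partial(\varrho h)=\partial\varrho\cdot h+\varrho(\g_1)|\g_2\cdot(h-h|\g_2)$.

\section{The transformation law}\label{trans}

In this section $\tau\in\HH^-$ is fixed, and we often omit it. We first check
that ordinary integrals may start and end at cusps.

\begin{lemma}\label{conv}
Let $f$ be a cusp form, and let $F$ be holomorphic on $\HH$ and bounded on each
sector. Then a primitive $P$ of $\omega_fF$ is bounded on each sector and has
a limit at each cusp, the same within all sectors at that cusp.
\end{lemma}

\begin{proof}
On a half-strip, $|Mz-\tau|^{\pm1}$ and $j(M,z)^{-2}$ grow at most
polynomially in $y=\operatorname{Im}z$. By \eqref{decay}, the derivative of
$P(Mz)$ is therefore $O(e^{-\delta y/2})$ there. So $P(Mz)$ is bounded and
converges as $y\to\infty$. Two sectors at one cusp give the same limit since
they lie in a third.
\end{proof}

Hence $\int_z^{z'}\omega_fF=P(z')-P(z)$ makes sense for all $z,z'\in\HH^*$,
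and it is again bounded on each sector as a function of $z$. We may thus
define
\[
 E_\emptyset:=1,\qquad
 E_{f_1,\dots,f_n}(z,\tau):=\int_z^{i\infty}\omega_{f_1}(w,\tau)\,
 E_{f_2,\dots,f_n}(w,\tau)\qquad(z\in\HH^*).
\]
Then $r_{f_1,\dots,f_n}(\g)=E_{f_1,\dots,f_n}(\g^{-1}i\infty)$, and we put
$r_\emptyset(\g):=1$. We let $\G$ act on both variables:
\[
 (E_{f_1,\dots,f_m}|\g)(z,\tau):=E_{f_1,\dots,f_m}(\g z,\g\tau)
 \prod_{\nu=1}^m\chi_\nu(\g)^{-1}j(\g,\tau)^{k_\nu-2}.
\]
For $m\ge1$, the substitution $w\mapsto\g w$ and \eqref{inv} give
\begin{equation}\label{subst}
 (E_{f_1,\dots,f_m}|\g)(z)=\int_z^{\g^{-1}i\infty}\omega_{f_1}\cdot
 E_{f_2,\dots,f_m}|\g .
\end{equation}

\begin{theorem}\label{law}
For $n\ge0$, $\g\in\G$ and $z\in\HH^*$ we have
\[
 E_{f_1,\dots,f_n}(z)=\sum_{m=0}^n(E_{f_1,\dots,f_m}|\g)(z)\cdot
 r_{f_{m+1},\dots,f_n}(\g).
\]
\end{theorem}

\begin{proof}
For $n=0$ both sides equal $1$. For $n\ge1$, cut the defining integral at
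$\g^{-1}i\infty$, apply the inductive hypothesis to $f_2,\dots,f_n$, and use
\eqref{subst}:
\begin{align*}
 E_{f_1,\dots,f_n}(z)-r_{f_1,\dots,f_n}(\g)
 &=\int_z^{\g^{-1}i\infty}\omega_{f_1}E_{f_2,\dots,f_n}\\
 &=\sum_{m=1}^n\left(\int_z^{\g^{-1}i\infty}\omega_{f_1}\cdot
   E_{f_2,\dots,f_m}|\g\right)r_{f_{m+1},\dots,f_n}(\g)\\
 &=\sum_{m=1}^n(E_{f_1,\dots,f_m}|\g)(z)\cdot r_{f_{m+1},\dots,f_n}(\g).
 \qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{rel}
For $n\ge1$ and $\g_1,\g_2\in\G$ we have
\begin{equation}\label{coc}
 \partial r_{f_1,\dots,f_n}(\g_1,\g_2)
 =\sum_{m=1}^{n-1}r_{f_1,\dots,f_m}(\g_1)|\g_2\cdot
 r_{f_{m+1},\dots,f_n}(\g_2).
\end{equation}
\end{corollary}

\begin{proof}
Take $\g=\g_2$ and $z=(\g_1\g_2)^{-1}i\infty$ in Theorem \ref{law}. Since
$\g_2z=\g_1^{-1}i\infty$, we have
$(E_{f_1,\dots,f_m}|\g_2)(z)=r_{f_1,\dots,f_m}(\g_1)|\g_2$. Now move the terms
$m=0$ and $m=n$ to the left.
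\end{proof}

\section{Analytic continuation and smoothness}\label{cont}

\begin{proposition}\label{reg}
Suppose that $a:=\g^{-1}i\infty\in\Q$. Put $\ell:=a+i[0,\infty)$ and
$p:=\sum_{\nu=1}^n(2-k_\nu)$. Then $r_{f_1,\dots,f_n}(\g)$ continues
holomorphically to $\C\setminus\ell$ and belongs to $D_p$.
\end{proposition}

\begin{proof}
Let $c$ be the lower left entry of $\g$. Since
$\g(a+it)=\g(i\infty)+\frac{i}{c^2t}$, the line $\ell\setminus\{a\}$ lies in the
union of two sectors $S$ and $\g^{-1}S$, and \eqref{decay} gives
\begin{equation}\label{line}
 f_\nu(a+it)=O\left(e^{-\delta(t+1/t)}\right)\qquad(t>0)
\end{equation}
for some $\delta>0$. The function $v:=\frac{i}{a+i-\tau}$ is a holomorphic
coordinate on $\PP^1(\C)\setminus\{a+i\}$, including at $\tau=\infty$. For
$t>0$ set
\[
 \kappa_t:=\frac{a+it-\tau}{a+i-\tau}=1+(t-1)v,\qquad\text{so that}\qquad
 \kappa_t^{-1}=1-\frac{i(t-1)}{a+it-\tau}.
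\]
The principal powers of $\kappa_t$ are holomorphic in $\tau$ away from the
segment $[a+it,a+i]\subset\ell\cap\HH$. Taking all integrals along $\ell$, we
find for $\tau\in\HH^-$ that
\[
 r_{f_1,\dots,f_n}(\g)(\tau)=(a+i-\tau)^{-p}G(\tau),\qquad
 G:=i^n\int_{0<t_1<\dots<t_n}\prod_{\nu=1}^nf_\nu(a+it_\nu)\,
 \kappa_{t_\nu}^{k_\nu-2}\,dt_\nu .
\]

Let $K$ be either $\Hc$ or a closed disc in $\C\setminus\ell$. In both cases
$|a+it-\tau|\gg_K\min(1,t)$ for all $t>0$ and $\tau\in K$. In particular $v$ is
bounded on $K$, and the formulas for $\kappa_t$ and $\kappa_t^{-1}$ yield
\begin{equation}\label{est}
 |\kappa_t|^{\pm1}\ll_K t+\frac1t\qquad(t>0,\ \tau\in K).
\end{equation}
Since $\frac{\partial}{\partial v}\kappa_t^s=s(t-1)\kappa_t^{s-1}$, each
$v$-derivative of $\kappa_t^s$ is bounded on $K$ by a constant times a power of
$t+\frac1t$. By \eqref{line}, each $v$-derivative of the integrand of $G$ is
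therefore $O(\prod_\nu e^{-\delta(t_\nu+1/t_\nu)/2})$, uniformly on $K$.
Dominated convergence shows that $G$ is holomorphic on $\C\setminus\ell$ and
smooth on $\Hc$.

The factor $(a+i-\tau)^{-p}$ continues to the simply connected domain
$\C\setminus\ell$, which proves the first claim. For the second, write
\[
 (i-\tau)^p\,r_{f_1,\dots,f_n}(\g)(\tau)
 =\left(\frac{i-\tau}{a+i-\tau}\right)^pG(\tau).
\]
The first factor on the right is holomorphic on the neighbourhood
$U:=\PP^1(\C)\setminus[i,a+i]$ of $\Hc$. So the product is smooth on $\Hc$ and
holomorphic on $U\setminus(\ell\cup\{\infty\})$. This set is an excised
neighbourhood, because $\ell\setminus\{a\}\subset S\cup\g^{-1}S$.
\end{proof}

\section{The cohomological interpretation}\label{coh}

We can now prove the main theorem.

\begin{theorem}\label{main}
Let $n\ge1$, and let $f_1,\dots,f_n$ be cusp forms for $\G$ of real weights
$k_1,\dots,k_n$. Then $r_{f_1,\dots,f_n}$ belongs to $\mathcal Z_n$, and so it
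defines a class
\[
 [r_{f_1,\dots,f_n}]\in
 Z^1_{(n)}\left(\G;\otimes_{\nu=1}^n\DD_{2-k_\nu}\right).
\]
\end{theorem}

\begin{proof}
By Proposition \ref{reg} and \eqref{prod}, each $r_{f_l,\dots,f_m}$ takes its
values in $M_{l,m}$. By induction on $n$, we have
$r_{f_1,\dots,f_m}\in\mathcal Z_m$ for $1\le m<n$. Hence every term on the
right of \eqref{coc} has the shape \eqref{shape}.
\end{proof}

Theorem \ref{intro} is the case $n=2$ of Corollary \ref{rel} and
Proposition \ref{reg}.

\begin{remarks}\hspace{0cm}
\begin{enumerate}[leftmargin=*,label=\rm(\arabic*)]
\item Corollary \ref{rel} contains \cite[Theorem 6.1]{BD}, where the factor
$r_{f_{m+1},\dots,f_n}(\g)$ appears as an alternating sum $\sigma_m(\g)$. To
recover that sum, put $(\g_1,\g_2)=(\g^{-1},\g)$ in \eqref{coc}. This gives
\[
 r_{f_1,\dots,f_n}(\g)=-\sum_{m=1}^nr_{f_1,\dots,f_m}\left(\g^{-1}\right)|\g
 \cdot r_{f_{m+1},\dots,f_n}(\g).
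\]
Iterating, $r_{f_{m+1},\dots,f_n}(\g)$ is the sum of
$(-1)^q\prod_{\nu=1}^qr_{I_\nu}(\g^{-1})|\g$ over all ways of cutting
$(f_{m+1},\dots,f_n)$ into nonempty consecutive blocks $I_1,\dots,I_q$.

\item If all $k_\nu\in2\N$ and $\chi_\nu=1$, then $r_{f_l,\dots,f_m}(\g)$ is a
polynomial of degree at most $\sum_{\nu=l}^m(k_\nu-2)$. The proof of
Theorem \ref{main} then works with $M_\nu$ the polynomials of degree at most
$k_\nu-2$, and gives \cite[Proposition 6.7]{BD}. The relations among multiple
$L$-values in \cite{BD} arise by comparing coefficients in \eqref{coc}.

\item Taking $z=\overline\tau$ in Theorem \ref{law} gives the transformation
of the multiple Eichler integrals
$I_{f_1,\dots,f_n}(\tau):=E_{f_1,\dots,f_n}(\overline\tau,\tau)$ in every depth.
The cases $n=1,2$ are \cite[Lemma 5.1 and Proposition 5.5]{BD}, which are
obtained there from \cite{BKM}.
\end{enumerate}
\end{remarks}

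\end{document}
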